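\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\vir}{\mathfrak{vir}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\LP}{\mathrm{LP}}
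\newcommand{\bx}{\boxtimes}

\begin{document}

\title{The Virasoro Modules of SLE Local Martingales for All $\kappa$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local martingales of an SLE variant form a Virasoro module $\sK$, in which
the partition function generates a highest weight module $\sM$. We determine both
modules for multiple SLEs, for every $\kappa>0$ and any numbers of curves with
parameters $\kappa$ and $16/\kappa$. The module $\sK$ is the contragredient of the
fusion product of the boundary fields. The module $\sM$ has at most five
composition factors, and we find which ones. For $\kappa<8$ we deduce a
combinatorial test for the irreducibility of $\sM$ in each pure geometry. We also
find all modules $\sM$ that occur in the presence of passive marked points. With
one such point the only restriction is finite length, and with two there is none.
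\end{abstract}

\section{Introduction}

Bauer and Bernard \cite{BB} found an action of the Virasoro algebra on the
polynomial martingales of chordal Schramm-Loewner evolution (SLE). Kyt\"ol\"a
\cite{K1} extended it to SLE variants with $N$ curves and $M$ passive marked
points. He proved that the local martingales which are polynomial in the
coefficients of the Loewner map form a Virasoro module $\sK$, and that the
partition function $Z$ generates a highest weight submodule $\sM$. For multiple
SLEs ($M=0$) with Coulomb gas partition functions and irrational $\kappa$ he showed
that $\sM$ is irreducible. He gave reducible examples at rational $\kappa$, and left
the general structure of $\sM$ open.

The closest later work is \cite{K2}. It treats many examples with one curve, and
observes in each that local martingales realize the contragredient of the fusion
product of the boundary fields. The partition functions themselves are now well
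understood when $M=0$ and all curves have the same parameter
\cite{FK,KP,FLPW,CHW}. In particular, Chen, Huang and Wu \cite{CHW} showed that the
null field equations have $2^N$ independent solutions. For $\kappa<8$ they counted
the partition functions of each degree, and proved that those of weight zero are
M\"obius covariant, which says that the level one singular vector vanishes in $\sM$.
On the algebraic side, the fusion of degenerate Virasoro modules has been
established in \cite{CJORY,McR,MY,MS}.

The purpose of this paper is to determine $\sK$ and $\sM$. For $M=0$ we prove that
$\sK$ is exactly the contragredient of the fusion product. This holds for all
$\kappa>0$, with curves of both parameters $\kappa$ and $16/\kappa$, and without growth
or homogeneity assumptions on the martingales. We then identify $\sM$ for every $Z$.
For each value of $M$ we obtain the complete list of highest weight modules, of
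central charge $c\le1$ and real weight, that occur as $\sM$:
\begin{itemize}
\item for $M=0$, the degenerate irreducible modules if $\kappa$ is irrational, and
the quotients of explicit modules $\sE_\lambda$ of length at most five if $\kappa$ is
rational;
\item for $M=1$, the modules of finite length;
\item for $M\ge2$, all of them.
\end{itemize}
As in the treatment of multiple SLEs in \cite{K1}, we do not require $Z$ to be
positive. The structure theorems thus apply to all positive $Z$, while the examples
that exhaust the lists are shown to be positive only for $M\ge2$.

Several ideas in the proofs are borrowed. The bound $2^N$ is of the kind introduced
by Nahm \cite{Na}. Our study of $\sM$ imitates Jantzen's translation to the walls,
and Steinberg type modules play a similar role in \cite{MY,GN}. The link between
Temperley-Lieb and Virasoro modules was predicted from lattice models, see
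\cite{RS}. Flores and Kleban \cite[Part 4]{FK} conjectured a relation between
degenerate meander matrices and the extra null vectors of minimal models.

Section \ref{sec:sle} recalls the representation of \cite{K1}, and Section
\ref{sec:prelim} states the algebraic results that we quote. The module $\sK$ is
found in Section \ref{sec:K} and the module $\sM$ in Section \ref{sec:M}. Section
\ref{sec:pure} applies this to pure geometries, and Section \ref{sec:passive}
treats passive points. Two character computations are left to the Appendix.

\section{SLE variants and their local martingales}\label{sec:sle}

\subsection{Definition of the variants}

The curves start from real points $x_1,\dots,x_N$. Of these, $n$ have parameter
$\kappa_I=\kappa$ and $m=N-n$ have parameter $\kappa_I=16/\kappa$. The passive points are
$y_1,\dots,y_M$. We write $z_i$ for a point of either kind and $h_i$ for its weight,
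which is $(6-\kappa_I)/2\kappa_I$ at $x_I$ and any real number at $y_K$. Let $S$ be the
set of configurations with a fixed order on the real line, and put
\[
\sD_I=\frac{\kappa_I}{2}\,\partial_{x_I}^2+\sum_{z_i\neq x_I}
\Big(\frac{2}{z_i-x_I}\,\partial_{z_i}-\frac{2h_i}{(z_i-x_I)^2}\Big).
\]
A \emph{partition function} is a nonzero smooth $Z:S\to\bC$ which is annihilated by
all $\sD_I$, translation invariant, and homogeneous of a real degree $\Delta$. Its
\emph{weight} is $\Delta+\sum_ih_i$. A positive $Z$ defines an SLE variant, in which
the $I$th curve grows with drift $\kappa_I\partial_{x_I}\log Z$ \cite[Section 2.2]{K1}.

\subsection{The representation on functions of SLE data}

Let $\sF=C^\infty(S)[f_{-2},f_{-3},\dots]$, where $f_{-j}$ stands for the coefficient
of $\zeta^{1-j}$ in the Loewner map. We give $f_{-j}$ degree $j$ and the points degree
$0$. Let $\ev:\sF\to C^\infty(S)$ set all $f_{-j}$ to zero. We use the following
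facts from \cite[Section 4 and Appendix B]{K1}.

The drift of $\eta/Z$ along the $I$th curve is $(\sA_I\eta)/Z$, where
\[
\sA_I=\sD_I+2\sum_{j\ge2}p_{-j}(-x_I,f)\,\frac{\partial}{\partial f_{-j}} .
\]
The polynomial $p_{-j}$ is homogeneous of degree $j-2$ if $x_I$ is counted with
degree one, and equals $x_I^{j-2}$ at $f=0$. So the local martingales are the ratios
$\eta/Z$ with $\eta$ in $\sK=\bigcap_I\Ker\sA_I$.

There are first order operators $\sL_j$ with polynomial coefficients which represent
$\vir$ on $\sF$ with central charge
\[
c=13-6t-6/t,\qquad t=\kappa/4 .
\]
They preserve $\sK$, and for $j\ge1$ they commute with $\sA_I$. With $f_0=1$ and
$f_{-1}=0$, they satisfy
\begin{align}
\sL_j&=\delta_{j,1}\sum_i\partial_{z_i}
-\sum_{l\ge\max(j,2)}(1+j-l)f_{j-l}\frac{\partial}{\partial f_{-l}}&&(j\ge1),\label{eq:Lpos}\\
\ev\sL_j&=\ell_j\ev,\qquad
\ell_j=\sum_i\big(z_i^{1-j}\partial_{z_i}+(1-j)h_iz_i^{-j}\big)&&(j\le1).\label{eq:ell}
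\end{align}
The module $\sM=\sU(\vir)Z\subset\sK$ is a highest weight module with the weight of $Z$.

Let $\sU^+$ be the enveloping algebra of $\vir_{\ge2}$, graded by $\deg L_j=j$.

\begin{lemma}\label{lem:coind}
{\rm(i)} An element of $\sF$ has degree at most $d$ if and only if it is
annihilated by $\sU^+_{>d}$.

{\rm(ii)} Let $X$ be a module of central charge $c$ in which each vector is
annihilated by some $\sU^+_{>d}$. Let $\phi:X\to C^\infty(S)$ be linear, with
$\phi L_j=\ell_j\phi$ for $j\le1$. There is a unique homomorphism $\Phi:X\to\sF$
with $\ev\Phi=\phi$. Its image lies in $\sK$ if, for all $I$ and $u$,
\begin{equation}\label{eq:null}
\sD_I\phi(u)=2\sum_{j\ge2}x_I^{j-2}\phi(L_ju).
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge2$ the operator $\sL_j$ lowers degrees by $j$. If $f_{-j}$ is the last
variable on which $\eta$ depends, then $\sL_j\eta=-\partial\eta/\partial f_{-j}\ne0$.
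By iteration, a nonzero element homogeneous of degree $d$ is sent to a nonzero
element of degree $0$ by some element of $\sU^+_d$. This proves (i). Since $\sU^+_d$
and $\bC[f]_d$ have equal dimensions, it also shows that $\ev(a\eta)$ is a perfect
pairing between them.

Let $\mathfrak p$ be spanned by the centre and the $L_j$ with $j\le1$. By
\eqref{eq:ell} and the pairing, $\eta\mapsto(a\mapsto\ev a\eta)$ embeds $\sF$ in the
coinduced module
\[
\Hom_{\mathfrak p}\big(\sU(\vir),C^\infty(S)\big)=\Hom_\bC\big(\sU^+,C^\infty(S)\big)
\]
as the maps vanishing in high degrees. Frobenius reciprocity now gives $\Phi$.
Finally $\ev\sL_j=-\ev\partial/\partial f_{-j}$ for $j\ge2$, so \eqref{eq:null} says that
$\ev\sA_I\Phi=0$. Then $\ev a\sA_I\Phi(u)=\ev\sA_I\Phi(au)=0$ for all $a\in\sU^+$, and
hence $\sA_I\Phi(u)=0$.
\end{proof}

In particular, the singular vectors of $\sK$ of real weight are exactly the
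partition functions. If $\theta\in\sU(\vir_{<0})$ gives a singular vector in the Verma
module covering $\sM$, then $\theta Z$ is computed by replacing each $L_j$ by $\ell_j$.

\section{Preliminaries: Verma modules and fusion}\label{sec:prelim}

\subsection{Verma modules}\label{sec:verma}

We parametrize weights by a \emph{momentum} $P$, defined up to sign:
\[
h(P)=\frac{P^2-(t-1)^2}{4t},\qquad h_{r,s}=h(rt-s).
\]
The curves have weights $h_{1,2}$ and $h_{2,1}$. The Verma module $\sV(P)$ has
character $e(P)=\xi^{h(P)}\prod_{j\ge1}(1-\xi^j)^{-1}$. For $r,s\ge1$ there is an
embedding $\sV(rt+s)\subset\sV(rt-s)$ at level $rs$. We denote the quotient by
$\sQ_{r,s}$, its character by $\chi_{r,s}$, and its irreducible quotient by $\sH_{r,s}$.

The rest of this subsection is the theorem of Feigin and Fuchs \cite{FF}, see also
\cite[Chapters 5 and 6]{IK}. The composition factors of a Verma module have
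multiplicity one and correspond to its singular vectors. Each singular vector is
reached by a chain of the embeddings above. A nonzero submodule is a Verma module
or a sum of two. For irrational $t$, Verma modules have length at most two.

Now let $t=q/p$ in lowest terms. The reducible Verma modules are
$\sV_\lambda=\sV(\lambda/p)$, with an integer \emph{label} $\lambda\ge0$. Write
$\sH_\lambda$ for the irreducible quotient and $e_\lambda=e(\lambda/p)$. Each label is
uniquely of the form
\[
\lambda=\lambda(k,a,b)=kpq-aq-bp,\qquad k\ge1,\quad 1\le a\le p,\quad 1\le b\le q .
\]
We call $\lambda$ \emph{minimal} if $k=1$, as these are the labels of the minimal
model. They have $a<p$ and $b<q$. For every label, the maximal submodule of
$\sV_\lambda$ is $\sV_{\lambda+2aq}+\sV_{\lambda+2bp}$, and
\begin{equation}\label{eq:char}
\ch\sH_\lambda=[k,a,b]:=\sum_{j\ge0}\ \sum_{\epsilon,\epsilon'=\pm1}\epsilon\epsilon'\,
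e_{(k+2j)pq+\epsilon aq+\epsilon'bp}.
\end{equation}
If $a=p$ or $b=q$, the sum telescopes to two terms. Two Verma submodules of
$\sV_\lambda$ are either nested or \emph{siblings}, which means that their labels are
$\lambda(k',a',b')$ and $\lambda(k',p-a',q-b')$ with $k'\ge2$, $a'<p$, $b'<q$.

The sets of labels congruent to $\pm rq\pm sp$ modulo $2pq$ partition the labels
into \emph{blocks}. The factors of a Verma module lie in one block, and modules of
finite length split as direct sums over blocks. The multiples of $pq$ form two
blocks, which we call the \emph{corner} blocks.

\subsection{Fusion products}

Let $\sO_c$ be the category of finite length modules with composition factors
among the $\sH_{r,s}$. Jordan blocks of $L_0$ are allowed, and $X'$ denotes the
contragredient of $X$. We quote the following results.
\begin{itemize}
\item[(T1)] The fusion product $\bx$ of \cite{HLZ} is right exact and makes $\sO_c$
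a braided tensor category with unit $\sQ_{1,1}$ \cite{CJORY}. The coefficients of
the canonical intertwining operator $\sY$ span $X_1\bx X_2$. Products and iterates
of intertwining operators converge absolutely in their natural domains and are
related by the associativity isomorphisms (see also \cite{Mo}). The space
$\Hom(X_1\bx X_2,X_3')$ is naturally symmetric in the three modules.
\item[(T2)] The modules $\sQ_{1,2}$ and $\sQ_{2,1}$ are rigid and self-dual, with loop
weights $\nu=-2\cos(\pi/t)$ and $-2\cos(\pi t)$.
\item[(T3)] Fusion with $\sQ_{1,2}$ acts on characters by $e(P)\mapsto e(P-1)+e(P+1)$,
and fusion with $\sQ_{2,1}$ by $e(P)\mapsto e(P-t)+e(P+t)$.
\item[(T4)] For irrational $t$ the category $\sO_c$ is semisimple. For $t=q/p$ and
$i,j\ge1$, the module $\sH_{ip,1}\bx\sH_{1,jq}$ is semisimple.
\end{itemize}
For (T2)--(T4) see \cite{CJORY} if $t$ is irrational, \cite{McR} and
\cite[Remark 4.4.6]{CMY} if $t=1$, \cite{MY} if $t$ or $1/t$ is a larger integer, and
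\cite[Theorems 1.1 and 6.8, Sections 2.3 and 5]{MS} otherwise. Statement (T3) is
the fusion rule for irreducible modules given there, read on characters and
extended by exactness.

Put $W_{m,n}=\sQ_{2,1}^{\bx m}\bx\sQ_{1,2}^{\bx n}$. By (T2), the functor $W_{m,n}\bx-$ is
exact and adjoint to itself on both sides. With the symmetry in (T1) this gives
\begin{equation}\label{eq:dual}
(W_{m,n}\bx X)'\cong W_{m,n}\bx X'.
\end{equation}

\subsection{The Temperley-Lieb decomposition}\label{sec:TL}

Define polynomials by $U_0=0$, $U_1=1$ and $xU_s=U_{s-1}+U_{s+1}$, and write
$x^n=\sum_sd^n_sU_s$. The ballot number $d^n_s$ counts the set $\LP(n,s-1)$ of planar
link patterns on $n$ points with $s-1$ lines going to infinity.

By (T2), Temperley-Lieb diagrams with loop weight $\nu$ act on the powers of
$\sQ_{1,2}$. For $t=q/p$, the idempotent completion of the diagram category is the
category of tilting modules for quantum $\mathfrak{sl}_2$ at $e^{\mathrm{i}\pi p/q}$. We
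recall its standard properties, see for example \cite{STWZ}. The object with $n$
points is a sum of indecomposables $T_s$, with $s\le n+1$ and $s\equiv n+1\pmod 2$,
and $T_{n+1}$ occurs once. The class of $T_s$ in the Grothendieck ring $\bZ[x]$ is $U_s$
if $s<q$ or $q\mid s$. If $s=jq+s_0$ with $j\ge1$ and $0<s_0<q$, the class is
$U_s+U_{jq-s_0}$. In this case $T_s$ is a summand of the product of $T_{jq}$ with $s_0$
points, and $\Hom(T_{jq-s_0},T_s)\ne0$. The Steinberg module $T_q$ is injective.

Let $\sT_{1,s}$ be the image of $T_s$ in $\sO_c$. Define $\sT_{r,1}$ likewise from
$\sQ_{2,1}$, exchanging $p$ and $q$, and put $\sT_{r,s}=\sT_{r,1}\bx\sT_{1,s}$. Then
$W_{m,n}$ is a direct sum of modules $\sT_{r,s}$. By (T3), the character of $\sT_{r,s}$
is obtained from the two classes by replacing $U_{r'}\otimes U_{s'}$ by $\chi_{r',s'}$.
So $\sT_{r,s}$ lies in the block $\pm rq\pm sp$.

For $r\le p$ the character $\chi_{r,jq}=[j+1,r,q]$ is irreducible, so
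$\sT_{r,jq}=\sQ_{r,jq}=\sH_{r,jq}$. Likewise $\sT_{ip,1}=\sH_{ip,1}$. The only summands in
corner blocks are the $\sT_{ip,jq}$, so (T4) shows that
\begin{equation}\label{eq:ss}
\text{the corner components of $W_{m,n}$ and $W_{m,n}'$ are semisimple.}
\end{equation}

\section{The Virasoro module of all local martingales}\label{sec:K}

Number the points so that $z_1>z_2>\cdots$. Attach to each a highest weight module
$W_i\in\sO_c$ of weight $h_i$, with generator $v_i$. At the curves we take $\sQ_{1,2}$
or $\sQ_{2,1}$. Let $W$ be the fusion product of the $W_i$.

\begin{proposition}\label{prop:embed}
There is an embedding $\Phi:W'\to\sK$ such that, when all $z_i>0$,
\[
\ev\Phi(u)=\big\langle u,\sY(v_1,z_1)\cdots\sY(v_{N+M},z_{N+M})\mathbf 1\big\rangle .
\]
\end{proposition}

\begin{proof}
Let $F(u;w)$ be this correlation function with arbitrary $w_i\in W_i$ in place of
$v_i$, and let $\phi(u)=F(u;v)$. The commutators of $L_j$ with primary fields, and
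$L_j\mathbf 1=0$ for $j\ge-1$, give $\phi L_j=\ell_j\phi$ for $j\le1$. In particular
$\phi(u)(z+\sigma)=\phi(e^{\sigma L_1}u)(z)$. This is a polynomial in $\sigma$, so $\phi(u)$
extends real analytically to $S$.

By the Ward identity, insertion of the stress tensor at $\zeta$ gives the rational
function
\[
\sum_i\sum_{j\ge-1}\frac{F(u;\dots,L_jw_i,\dots)}{(\zeta-z_i)^{j+2}}
+\sum_{j\ge2}\zeta^{j-2}F(L_ju;w).
\]
Its Laurent coefficients at $z_i$ are the $F(u;\dots,L_jw_i,\dots)$, $j\in\bZ$, and
$L_{-1}$ acts as $\partial_{z_i}$. Take $w=v$ and read off the constant term at $x_I$.
The relation $(\frac{\kappa_I}{2}L_{-1}^2-2L_{-2})v_I=0$ then becomes \eqref{eq:null}.
Lemma \ref{lem:coind} gives $\Phi:W'\to\sK$.

For $j\le-2$, the same identity expresses $F(u;\dots,L_jw_i,\dots)$ through the action
of $L_{\ge-1}$ at the other points and of $L_{\ge2}$ on $u$. Since $\Ker\Phi$ is a
submodule, induction on the total level of $w$ shows that $F(u;w)=0$ for all $w$ and
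all $u\in\Ker\Phi$. By the spanning property in (T1), $u=0$.
\end{proof}

\begin{theorem}\label{thm:K}
Let $M=0$. For all $\kappa>0$, all $m,n$ and any order of the points, $\Phi$ is an
isomorphism $W_{m,n}'\cong\sK$. Thus $\sK$ has finite length, and
\[
\ch\sK=\sum_{r,s}d^m_r\,d^n_s\,\chi_{r,s}.
\]
For irrational $\kappa$ it is a direct sum of modules $\sH_{r,s}$, so $\sM$ is irreducible
for every $Z$. For rational $\kappa$ it is a direct sum of modules $\sT'_{r,s}$.
\end{theorem}

\begin{proof}
The braiding gives $W\cong W_{m,n}$, which has the stated character by (T3). It
remains to prove that $\Phi$ is onto. Let $\sK_{\le d}$ consist of the elements of
degree at most $d$, and let $\pi(d)=\dim\bC[f]_{\le d}$.

Elements of $\sK_{\le0}$ solve $\sD_I\eta=0$. Differentiating these equations, we can
express any derivative containing some $\partial_{x_I}^2$ through derivatives of lower
order. So the $2^N$ derivatives $\prod_{I\in A}\partial_{x_I}\eta$ satisfy a closed linear
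first order system on the connected set $S$, and $\dim\sK_{\le0}\le2^N$. Since
$\sA_I-\sD_I$ lowers degrees, the top degree coefficients of any element of $\sK$ lie
in $\sK_{\le0}$. Therefore
\begin{equation}\label{eq:upper}
\dim\sK_{\le d}\le2^N\pi(d).
\end{equation}

Let $E$ be a graded complement of $\vir_{\le-2}W$ in $W$. Its dual is the subspace of
$W'$ annihilated by $\vir_{\ge2}$, which embeds in $\sK_{\le0}$. So $\dim E\le2^N$.
Suppose that the surjection $\sU(\vir_{\le-2})\otimes E\to W$ has a nonzero kernel.
Enveloping algebras have no zero divisors, so the kernel contains a free module
on a generator of some weight $h$. For $0<\xi<1$ this gives
\[
\sum_{r,s}d^m_rd^n_s\,\xi^{h_{r,s}}\frac{1-\xi^{rs}}{1-\xi}
=\ch W\cdot\prod_{j\ge2}(1-\xi^j)\le\ch E-\xi^h .
\]
As $\xi\to1$, the left side tends to $\sum d^m_rd^n_s\,rs=2^N$ and the right side to
$\dim E-1$, a contradiction. Hence $W$ is free over $\sU(\vir_{\le-2})$, and the same
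limit shows that its rank is $2^N$.

The subspace of $W'$ annihilated by $\sU^+_{>d}$ therefore has dimension $2^N\pi(d)$.
By Lemma \ref{lem:coind}(i) and \eqref{eq:upper}, $\Phi$ maps it onto $\sK_{\le d}$.
\end{proof}

We will need a standard bound on generators. For a finitely generated module $X$
with weights bounded below, the eigenvalues of $L_0$ on $X/\vir_{<0}X$ are the
weights of the singular vectors of $X'$. Lifting a triangular basis of this
quotient, in order of increasing weight, gives a filtration of $X$ by highest weight
modules with these weights. We call it the \emph{generator filtration}.

\begin{lemma}\label{lem:gen}
Let $X\in\sO_c$ be a highest weight module of momentum $P$. Every singular vector of
$(W_{m,n}\bx X)'$, and hence every irreducible quotient of $W_{m,n}\bx X$, has weight
$h\big(P+(2i-m)t+(2j-n)\big)$ for some $0\le i\le m$ and $0\le j\le n$.
\end{lemma}

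\begin{proof}
Proposition \ref{prop:embed} sends a singular vector of $(\sQ_{1,2}\bx X)'$ to a
nonzero multiple of $|x-y|^\beta$. The null field equation reads
$t\beta(\beta-1)+\beta=h(P)$. So $\beta=(t-1\pm P)/2t$, and the weight is
$\beta+h_{1,2}+h(P)=h(P\pm1)$. For $\sQ_{2,1}$ we get $h(P\pm t)$ in the same way. Now add
the factors one at a time, using exactness and the generator filtration.
\end{proof}

\section{The structure of $\sM$ at rational $\kappa$}\label{sec:M}

\subsection{The classification}

Let $M=0$ and $t=q/p$. For $\lambda=\lambda(k,a,b)$ define
\[
\sE_\lambda=\begin{cases}
\sV_\lambda/\sV_{\lambda+2pq}&\text{if }k\ge2,\\
\sV_\lambda/(\sV_{\lambda+2aq+2pq}+\sV_{\lambda+2bp+2pq})&\text{if }k=1.
\end{cases}
\]
If $a<p$ and $b<q$, its composition factors have the labels
\[
\lambda,\qquad\lambda+2aq,\qquad\lambda+2bp,\qquad\lambda+2aq+2bp,
\]
together with $\lambda+2pq$ when $k=1$. If $a=p$, omit the labels containing $2aq$, and
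if $b=q$, omit those containing $2bp$. In all cases the non-minimal labels in the
list are distinct modulo $2pq$.

Call a pair $(r,s)$ \emph{small} if $r<p$ and $s<q$. For the other pairs put
\[
\tau(r,s)=\begin{cases}
sp+rq&\text{if }r\ge p,\ s\ge q,\\
sp-rq&\text{if }r<p,\ s\ge q,\\
rq-sp&\text{if }r\ge p,\ s<q.
\end{cases}
\]
Fix a decomposition of $\sK$ into modules $\sT'_{r,s}$ by Temperley-Lieb idempotents.
Let $\Sigma(Z)$ be the set of pairs $(r,s)$, not small, for which $Z$ has a nonzero
component in some summand $\sT'_{r,s}$. By Theorem \ref{thm:K}, the weight of $Z$ has
an integer label.

\begin{theorem}\label{thm:M}
Let $Z$ be a partition function with $M=0$ and label $\lambda$.
\begin{itemize}
\item[\rm(i)] The module $\sM$ is a quotient of $\sE_\lambda$.
\item[\rm(ii)] For each $(r,s)\in\Sigma(Z)$, exactly one non-minimal composition factor
of $\sE_\lambda$ has a label $\mu(r,s)\equiv\tau(r,s)\pmod{2pq}$. A proper Verma
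submodule of $\sV_\lambda$ has nonzero image in $\sM$ if and only if it contains
$\sV_{\mu(r,s)}$ for some $(r,s)\in\Sigma(Z)$.
\item[\rm(iii)] Conversely, every nonzero quotient of every $\sE_\lambda$ is the module
$\sM$ of some partition function with $M=0$.
\end{itemize}
\end{theorem}

The proof rests on two lemmas, which are proved in the Appendix.

\begin{lemma}\label{lem:corner}
Let $0\le r_0<p$, $0\le s_0<q$ and $l\in\bZ$. Let $\mu$ be a label in the block
$lpq\pm r_0q\pm s_0p$. If $\mu$ is not minimal and $\mu\equiv lpq+r_0q+s_0p\pmod{2pq}$,
then the component of $W_{r_0,s_0}\bx\sH_\mu$ in the corner block of $lpq$ is
$\sH_{\mu-r_0q-s_0p}$. Otherwise this component is zero.
\end{lemma}

\begin{lemma}\label{lem:socle}
If $(r,s)$ is not small, every irreducible submodule of $\sT'_{r,s}$ has a non-minimal
label congruent to $\tau(r,s)$ modulo $2pq$. If $r<p$ or $s<q$, the socle of
$\sT'_{r,s}$ is one copy of $\sH_{r,s}$.
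\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:M}]
(i) Let $\lambda=\lambda(k,a,b)$ with $k\ge2$, and suppose that $\sH_{\lambda+2pq}$ is a
factor of $\sM$. Put $r_0=p-a$, $s_0=q-b$ and $Y=W_{r_0,s_0}$, so that
$\lambda=(k-2)pq+r_0q+s_0p$. By Lemma \ref{lem:corner}, $\sH_{kpq}$ is a factor of
$Y\bx\sM$. By Theorem \ref{thm:K} and \eqref{eq:dual}, $Y\bx\sM$ embeds in
$W'_{m+r_0,n+s_0}$. Its corner components are thus semisimple by \eqref{eq:ss}, and
$\sH_{kpq}$ is a quotient of $Y\bx\sM$. Lemma \ref{lem:gen} gives
\[
\pm kpq=(k-2)pq+2(iq+jp),\qquad0\le i\le r_0<p,\quad0\le j\le s_0<q.
\]
Then $pq$ divides $iq+jp$, so $i=j=0$ and $k=1$, a contradiction. If $\lambda$ is
minimal, apply this result to the images of $\sV_{\lambda+2aq}$ and $\sV_{\lambda+2bp}$ in
$\sM$.

(ii) A submodule of $\sV_\lambda$ has nonzero image in $\sM$ if and only if it has
nonzero image in the module generated by some component of $Z$. Each nonzero
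component is a singular vector, and generates a quotient $\sQ$ of $\sE_\lambda$ by (i).
If it lies in $\sT'_{r,s}$ with $(r,s)$ small, the socle of $\sQ$ is minimal by Lemma
\ref{lem:socle}. Only the top factor of $\sV_\lambda$ can be minimal, so $\sQ$ is
irreducible. For the other pairs, Lemma \ref{lem:socle} and the distinctness of the
labels modulo $2pq$ show that the socle of $\sQ$ is a single factor $\sH_{\mu(r,s)}$. A
submodule of $\sV_\lambda$ has nonzero image in $\sQ$ exactly when it has this factor,
that is, when it contains $\sV_{\mu(r,s)}$.

(iii) We must embed a given quotient $\sQ$ of $\sE_\lambda$ in some $W'_{m,n}$. For an
irreducible minimal $\sQ$ this is done by Lemma \ref{lem:socle}. Otherwise the socle
of $\sQ$ consists of one non-minimal factor or of two siblings.

Let $\sH_\mu$, with $\mu=\lambda(k,a,b)$, lie in the socle, and put $Y=W_{p-a,q-b}$. By
Lemma \ref{lem:corner}, $\sH_\mu$ is the only factor of $\sQ$ that contributes to the
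component of $Y\bx\sQ$ in the block of $kpq$, and this component is
$C=\sH_{(k-2)pq}$. The projection onto $C$ is nonzero on $Y\bx\sH_\mu$. Its adjoint
$\sQ\to Y\bx C$ is therefore nonzero on $\sH_\mu$.

For each $i\ge1$, the lowest factor of the semisimple module $\sT'_{ip,(i+k-2)q}$ is
$C$. Taking $i=1$ and using \eqref{eq:dual}, we obtain a map
\[
\sQ\to W'_{2p-a-1,\;kq-b-1}
\]
which is nonzero on $\sH_\mu$. If the socle is irreducible, this map is injective.
Otherwise the sibling $\lambda(k,p-a,q-b)$ gives, with $i=2$, a second map
\[
\sQ\to W'_{2p+a-1,\;kq+b-1}.
\]
A rigid self-dual object is a summand of its third power, so the first target is a
summand of the second. A generic linear combination of the two maps is nonzero on
both factors of the socle, hence injective. (If the construction gives $N=0$, add
two curves of a kind whose loop weight is nonzero.)
\end{proof}

\subsection{First examples}

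Take two curves of parameter $\kappa$ and $Z=|x_1-x_2|^{1-6/\kappa}$. At $\kappa=8/3$ we
have $(p,q)=(3,2)$, $\lambda=1$, $\sK=\sT'_{1,3}$ and $\tau(1,3)=7$. So the singular
vector at level $2$ survives. At $\kappa=8/5$ the surviving level is $4$. This agrees
with the computations in \cite[Section 4.6]{K1}.

At $\kappa=8$ and weight zero we have $(p,q)=(1,2)$ and $\lambda=1$. A component in
$\sT'_{1,5}$ makes the label $3$ survive, so that $\sL_{-1}Z\ne0$. This matches the
failure of M\"obius covariance found in \cite{CHW}.

The bound five is attained at $c=0$. With curves of both parameters $6$ and $8/3$,
part (iii) gives a module $\sM$ with factors of weights $0,1,2,5,7$.

\section{Application to pure geometries}\label{sec:pure}

We now take the multiple SLEs of \cite{BBK}, so that $M=m=0$ and $0<\kappa<8$. We
write $\sK_N$ for $\sK$ and number the points in order. A diagram $D$ from $N'$ to $N$
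points induces a homomorphism $D^*:\sK_N\to\sK_{N'}$. Let $\cup_j$ be the diagram
which inserts an arc at the positions $j,j+1$.

\begin{lemma}\label{lem:collide}
The coevaluation of $\sQ_{1,2}$ can be normalized so that every partition function
satisfies $\cup_j^*Z=\lim_{x_j\to x_{j+1}}|x_j-x_{j+1}|^{2h_{1,2}}Z$.
\end{lemma}

\begin{proof}
The module $W_{0,2}$ has character $\chi_{1,1}+\chi_{1,3}$, and $h_{1,3}=8/\kappa-1>0$.
So its lowest weight space is spanned by the image $u_0$ of $\mathbf 1$ under the
coevaluation. Thus $\varepsilon^{2h_{1,2}}\sY(v,\varepsilon)v$ is a multiple of $u_0$ plus
terms with positive powers of $\varepsilon$, possibly times logarithms. The multiple is
nonzero, because the vector dual to $u_0$ is singular and $\Phi$ is injective. We
normalize it to one. By associativity, for small $\varepsilon=x_j-x_{j+1}$ the
correlation function is the absolutely convergent series obtained by inserting
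this expansion at $x_{j+1}$. The term with $u_0$ is $\cup_j^*Z$.
\end{proof}

The partition function $Z_0=\prod_{i<j\le s-1}|x_i-x_j|^{2/\kappa}\in\sK_{s-1}$ has weight
$h_{1,s}$, and is annihilated by all $\cup_j^*$. View $\alpha\in\LP(N,s-1)$ as a diagram
from $s-1$ to $N$ points. Then $\alpha^*Z$ is the iterated limit of $Z$ along the arcs
of $\alpha$. Let $\bar\beta$ be the mirror image of $\beta$. The meander matrix $G$ is
defined by $G_{\alpha\beta}=\nu^l$ if $\bar\beta\alpha$ is the identity diagram with $l$
closed loops, and $G_{\alpha\beta}=0$ otherwise.

\begin{theorem}\label{thm:pure}
Let $0<\kappa<8$. Every partition function $Z$ has weight $h_{1,s}$ for a unique
$s\in\{N+1,N-1,\dots\}$, $s\ge1$, and $\sM$ is either $\sH_{1,s}$ or $\sQ_{1,s}$. The numbers
$c_\alpha$ defined by $\alpha^*Z=c_\alpha Z_0$, for $\alpha\in\LP(N,s-1)$, are linear
coordinates on the partition functions of this weight. The module $\sM$ is
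irreducible if and only if the vector $(c_\alpha)$ lies in the image of $G$.
\end{theorem}

The possible weights and the dimensions $d^N_s$ are known from \cite{CHW}, and the
coordinates for $s=1$ from \cite{FK}. The new part is the description of $\sM$.

\begin{proof}
Since $t<2$, the weights $h_{1,s}$ with $s$ of fixed parity are distinct. If $t$ is
irrational or $q=1$, then $\sK_N$ is a sum of irreducible modules $\sQ_{1,s}=\sH_{1,s}$,
cut out by Temperley-Lieb idempotents. The argument below then applies with all
mention of $s^+$ omitted. So assume $q\ge2$, which forces $p\ge2$.

If $q\mid s$, then $\sQ_{1,s}$ is irreducible, and we again omit $s^+$. If $s=jq-b$ with
$0<b<q$, put $s^+=jq+b$. By Section \ref{sec:verma}, $\sQ_{1,s}$ then has the two
factors $\sH_{1,s}$ and $\sH_{1,s^+}$. Hence all factors of $\sK_N$ are of the form
$\sH_{1,u}$ with $u\equiv N+1\pmod2$, and $Z$ has such a weight $h_{1,s}$. None of the
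labels $|up-q|$ equals $sp+q$, because $p\nmid q$. So $\sM$ is a quotient of $\sQ_{1,s}$.

The socle of $\sT'_{1,u}$ is $\sH_{1,u}$ by Lemma \ref{lem:socle}. Thus $Z$ has
components only in summands $\sT'_{1,s}$ and $\sT'_{1,s^+}$, and $s\le N+1$. Each of these
summands has exactly one line of singular vectors of weight $h_{1,s}$. In $\sT'_{1,s}$
this line generates the socle. In $\sT'_{1,s^+}$, whose character is
$\chi_{1,s}+\chi_{1,s^+}$, it is the lowest weight space, and it generates $\sQ_{1,s}$. The
total number of these summands is $d^N_s$, which is therefore the dimension of the
space of singular vectors. For $N=s-1$ this space is spanned by $Z_0$, so $c_\alpha$ is
well defined.

We claim that a nonzero morphism $g:T_s\to T_{s^+}$ has nonzero image in $\sO_c$. By
duality it corresponds to a nonzero morphism from the unit object. The product of
the latter with $T_q$ is an injective module map, and it splits because $T_q$ is
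injective. As $\sT_{1,q}\ne0$, the claim follows. The image of
$g^*:\sT'_{1,s^+}\to\sT'_{1,s}$ thus contains the socle, so $g^*$ is nonzero on the lowest
weight line.

Suppose that all $c_\alpha$ vanish. Every diagram from $s-1$ to $N$ points factors
through some $\alpha$, so all these diagrams annihilate $Z$. Their linear combinations
include the projections onto the summands $\sT'_{1,s}$, and the projections onto the
summands $\sT'_{1,s^+}$ followed by $g^*$. Hence $Z=0$, and the $d^N_s$ numbers $c_\alpha$
are coordinates.

If $\sM$ is irreducible, $Z$ has components only in summands $\sT'_{1,s}$. Each of them
is an image of $Z_0$ under a combination of diagrams. Since all $\cup_j^*$ annihilate
$Z_0$, we conclude that $Z$ is a combination of the $\bar\beta^*Z_0$. Conversely, such a
combination generates a homomorphic image of $\sU(\vir)Z_0=\sH_{1,s}$. Finally,
$\alpha^*\bar\beta^*Z_0=G_{\alpha\beta}Z_0$.
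\end{proof}

Define the \emph{pure geometry} $Z_\alpha$ by $c_\beta(Z_\alpha)=\delta_{\alpha\beta}$. The
limit in Lemma \ref{lem:collide} erases the arc $(j,j+1)$ if $\alpha$ has it, and
vanishes otherwise, as required in \cite{BBK}. For $s=1$ these are the pure partition
functions, which are positive, see \cite{FLPW}. The lines of $\alpha$ that go to
infinity cut the half plane into $s$ \emph{sectors}.

\begin{corollary}
The module $\sM$ of $Z_\alpha$ is reducible if and only if $\kappa=4q/p$ is rational,
$q\nmid s$, and the sectors can be divided into $\lceil s/q\rceil$ groups of consecutive
sectors, each of which satisfies
\[
\#\{\text{sectors}\}\le q\le\#\{\text{sectors}\}+\#\{\text{arcs}\}.
\]
For $s<q$ the condition is that $\alpha$ has at least $q-s$ arcs.
\end{corollary}

\begin{proof}
We may assume that $s=jq-b$ with $0<b<q$, since otherwise $\sQ_{1,s}$ is irreducible.
As $G$ is symmetric, $\sM$ is reducible if and only if $\alpha$ has a nonzero
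coefficient in some vector of $\Ker G$. By Graham and Lehrer
\cite[Sections 3 and 5]{GL}, this kernel is spanned by the vectors
\[
\sum_{\omega\in\LP(s^+-1,\,s-1)}H(\omega)\,\gamma\omega,\qquad\gamma\in\LP(N,s^+-1).
\]
Here $H(\omega)$ is the value at $e^{\mathrm{i}\pi p/q}$ of the Laurent polynomial
$[jq-1]!/\prod[\text{hook}]$, written with quantum integers, and the product runs over
the lines of $\omega$. The hook of an arc is one plus the number of arcs inside it. The
hook of a line to infinity is the number of sectors and arcs to its left.

The quantum integer $[k]$ has a simple zero at this point if $q\mid k$, and no zero
otherwise. The hooks of arcs are at most $b<q$, and the other hooks are distinct and
less than $jq$. So $H(\omega)\ne0$ exactly when $q,2q,\dots,(j-1)q$ are all hooks. This
says that the sectors of $\omega$ form $j$ consecutive groups, each with a total of $q$
sectors and arcs. The patterns $\omega$ with $\alpha=\gamma\omega$ for some $\gamma$ are those
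obtained from $\alpha$ by successively erasing innermost arcs, and $\gamma$ determines
$\omega$. Any number of the arcs in each sector can be erased in this way, which gives
the criterion.
\end{proof}

For example, at $\kappa=6$ every pure partition function with at least two arcs has
$\sL_{-2}Z\ne0$, although their sum is constant and generates the trivial module.

\section{Variants with passive points}\label{sec:passive}

\subsection{Local martingales with one passive point}

For $M=1$ use the variables $w_I=x_I-y$ and $y$. The elements of $\sK$ that are
polynomial in $y$ form a submodule $\sK^0$, which contains $\sM$.

\begin{proposition}\label{prop:one}
Let $M=1$ and $h_y=h(P)$. The contragredient of $\sK^0$ has a filtration by the $2^N$
Verma modules $\sV(P\pm t\pm\dots\pm t\pm1\pm\dots\pm1)$, with $m$ terms $\pm t$ and $n$ terms
$\pm1$. Each of their weights is the weight of a singular vector of $\sK^0$, and $\sM$
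has length at most $2^N$.
\end{proposition}

\begin{proof}
In this proof $y$ has degree one, and $\pi_1(d)=\dim\bC[y,f]_{\le d}$. By
\eqref{eq:Lpos}, $\sL_1$ is the sum of $\partial_y$ and a commuting locally nilpotent
operator. So $\eta$ is polynomial in $y$ if and only if a power of $\sL_1$ annihilates
it. As in Lemma \ref{lem:coind}, it has degree at most $d$ if and only if it is
annihilated by all monomials of degree greater than $d$ in the $\sL_j$, $j\ge1$.

The operators $\sA_I$ do not raise this degree. As in Theorem \ref{thm:K}, we can
identify $\sK^0_{\le d}$ with the solutions of a linear first order system in $w$ with
$2^N\pi_1(d)$ unknowns. The domain is convex, so the solution space has full
dimension exactly when the system is flat. Flatness is a polynomial condition on
$t^{\pm1}$ and $P$.

Let $t$ be irrational and $P=rt-s$, with integers $r>m+d$ and $s>n+d$. By (T3), (T4)
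and Proposition \ref{prop:embed}, $\sK^0$ contains a direct sum of $2^N$ irreducible
modules with the stated weights, each agreeing with its Verma module up to level
$d$. So the system is flat for these parameters. They are Zariski dense, and hence
it is always flat. In terms of initial data, the matrix of $\sL_0$ on $\sK^0_{\le0}$ is
polynomial in $t^{\pm1}$ and $P$. So its eigenvalues are always the stated weights.

The associated graded space of $\sK^0$ is thus all of $\sK^0_{\le0}\otimes\bC[y,f]$, and
$\ch\sK^0$ is the sum of the $2^N$ Verma characters. Therefore every quotient in the
generator filtration of $(\sK^0)'$ is a Verma module. Finally, the factors of $\sM$
correspond to independent singular vectors, which lie in $\sK^0_{\le0}$.
\end{proof}

\subsection{The modules that occur}

\begin{theorem}\label{thm:passive}
Let $\sQ$ be a highest weight module with $c\le1$ and real weight.
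\begin{itemize}
\item[\rm(i)] It is the module $\sM$ of a partition function with $M=1$ if and only if
it has finite length.
\item[\rm(ii)] It is always the module $\sM$ of a positive partition function with
$N=1$ and $M=2$.
\end{itemize}
\end{theorem}

Part (ii) extends to $M>2$, since one can add passive points of weight zero on which
$Z$ does not depend. For the proof choose $\kappa$ so that $t\ge1$, and write
$\sQ=\sV(P)/J$ with $P\ge0$ or $P$ imaginary. We index the proper singular vectors
$\theta(\mu)$ of $\sV(P)$ by their positive momenta $\mu$. Since $t\ge1$, these satisfy
$\mu\ge P+2$. We need three preparations.

\emph{Two points.} Let $Z_2=|z_1-z_2|^{h(P)-h(P_1)-h(P_2)}$, with weights $h(P_1)$ and
$h(P_2)$ at the two points. Let $R(\mu)\subset\bZ+t\bZ$ be the set of exponents in the
finite sum
\begin{equation}\label{eq:R}
\frac{\xi^\mu+\xi^{-\mu}-\xi^P-\xi^{-P}}{(\xi^t-\xi^{-t})(\xi-\xi^{-1})}.
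\end{equation}
Then
\begin{equation}\label{eq:FF}
\theta(\mu)Z_2=0\quad\Longleftrightarrow\quad P_1+P_2\in R(\mu)\ \text{ or }\ P_1-P_2\in R(\mu).
\end{equation}
For $\sV(rt+s)\subset\sV(rt-s)$ this is the projection formula of \cite{FF}, and
\eqref{eq:R} equals $\sum_{i=1}^r\sum_{j=1}^s\xi^{(r+1-2i)t+s+1-2j}$. Along a chain of
embeddings the numerators telescope, which gives the general case.

The largest element of $R(\mu)$ is $\mu-t-1$. It lies in $R(\mu')$ if and only if
$\sV(\mu')\subset\sV(\mu)$. This is clear for nested modules. For siblings, expansion of
\eqref{eq:R} in $\xi^{-1}$ shows that it would require $\mu'-\mu=2it+2j$ with $i,j\ge0$.
In labels this reads $pq=(a+i)q+(b+j)p$ with $a,b\ge1$, which is impossible.
Consequently $Z_2$ generates $\sV(P)/J$ in each of the following cases:
\begin{itemize}
\item[(J0)] $J=0$, and $P_1\pm P_2\notin\bZ+t\bZ$;
\item[(J1)] $J=\sV(\mu)$, one of $P_1\pm P_2$ equals $\mu-t-1$, and the other is large
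enough;
\item[(J2)] $J=\sV(\mu)+\sV(\mu')$ with siblings, $P_1+P_2=\mu-t-1$ and $P_1-P_2=\mu'-t-1$.
\end{itemize}
In (J1) we used that all but finitely many singular vectors lie in $\sV(\mu)$. In
(J2) the number $(\mu+\mu')/2$ is a positive multiple of $q$, and $q\ge3$.

\emph{Merging points.} Suppose that $Z=\rho\prod_{i<j\in A}|z_i-z_j|^{\beta_{ij}}$, where
$\rho$ is smooth up to the diagonal on which the points of $A$ coincide. The operators
$\ell_j$ preserve this form. On the restriction of $\rho$ to the diagonal they act as
the operators $\ell_j$ for a merged point of weight $\sum_Ah_i+\sum\beta_{ij}$. Indeed,
$(z^{k+1}-w^{k+1})/(z-w)$ is a polynomial, equal to $(k+1)z^k$ at $w=z$.

\emph{Three-point couplings.} Let $X_1,X_2\in\sO_c$ be highest weight modules and $h$
a third weight. Suppose that each singular vector which vanishes in $X_1$ or $X_2$
satisfies the condition in \eqref{eq:FF} with the other two weights. Then
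$(X_1\bx X_2)'$ has a singular vector of weight $h$. This is the usual fusion rule:
the intertwining operator between the Verma modules given by \cite{Li} descends to
$X_1$ and $X_2$, and its image lies in $\sO_c$ by \cite{Mi}.

\begin{proof}[Proof of Theorem \ref{thm:passive}]
(ii) Take $y_1<x<y_2$, with weights $h_1=h(P_1-1)$ and $h_2=h(P_2)$ at $y_1$ and $y_2$.
Put $\Delta=h(P)-h_{1,2}-h_1-h_2$ and $z=(x-y_1)/(y_2-y_1)$. For
$Z=(y_2-y_1)^\Delta F(z)$ the null field equation is
\[
tF''+\Big(\frac1z-\frac1{1-z}\Big)F'
+\Big(\frac{\Delta}{z(1-z)}-\frac{h_1}{z^2}-\frac{h_2}{(1-z)^2}\Big)F=0 .
\]
It has the solution $F=z^{\beta}(1-z)^{(t-1+P_2)/2t}\,{}_2F_1(A_+,A_-;B;z)$, where
\[
\beta=\frac{t-2+P_1}{2t},\qquad A_\pm=\frac{t-1+P_1+P_2\pm P}{2t},\qquad
B=\frac{t-1+P_1}{t}.
\]
Choose $P_1,P_2$ as in (J0), (J1) or (J2), with both large in the first two cases.
Then $B>0$, and the $A_\pm$ are nonnegative or complex conjugate. In case (J2) this
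follows from $tB=(\mu+\mu')/2-2$ and $2tA_-=\mu-2-P$. The hypergeometric series thus
has nonnegative coefficients, and $Z>0$.

Merging $x$ and $y_1$ turns $Z$ into $Z_2$. So the coefficient of $(x-y_1)^\beta$ in
$\theta Z$ is $\theta Z_2$, for each singular vector $\theta$. If this coefficient vanishes,
then $\theta Z$ gives a solution of the same equation, with another $\Delta$, which is
$O(z^{\beta+1})$. The exponents at zero are $\beta$ and $\beta+1-B$, so that solution is
zero. Hence $\theta Z=0$ if and only if $\theta Z_2=0$, and $\sM\cong\sQ$.

(i) Finite length is necessary by Proposition \ref{prop:one}. The same proposition,
with $(m,n)=(0,2)$ and $h_y=h(P)$, gives a partition function of weight $h(P)$. This
settles the case of an irreducible Verma module.

If $t$ is irrational, there remain $\sH_{r,s}$ and $\sV(rt-s)$. The first occurs already
for $M=0$. For the second take $s$ curves, $h_y=h(rt)$ and
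\[
Z=\prod_{i<j}|x_i-x_j|^{2/\kappa}\prod_i|x_i-y|^{(t-1-rt)/2t}.
\]
This is a partition function by \cite[Lemma 5.1]{K1}, and its weight is $h_{r,s}$.
Merging all $x_i$ gives $Z_2$ with $P_1=s+1-t$ and $P_2=rt$. Neither of $P_1\pm P_2$ lies
in $R(rt+s)$, so $\sM$ is the Verma module.

If $t$ is rational, there remains the case $J\ne0$. Put $P_1=s-t$ and $P_2=\mu-s-1$.
If $J=\sV(\mu)$, let $s$ be a large multiple of $q$. If $J=\sV(\mu)+\sV(\mu')$, let
$s=(\mu+\mu')/2-1$. Then (J1) or (J2) holds. The labels in \eqref{eq:char} show that
$\mu\pm P=2l$ is an even integer for one choice of sign, and $1\le l\le s$ because
$\mu,\mu'\ge P+2$ or $s$ is large. So $P_2\pm P=2l-s-1$, which is the condition
\eqref{eq:FF} for the null vector of $\sQ_{1,s}$.

Hence $(\sQ_{1,s}\bx\sQ)'$ has a singular vector of weight $h(P_2)$, generating some
$X\in\sO_c$. The symmetry in (T1) gives a nonzero map $\sQ\to(\sQ_{1,s}\bx X)'$.
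Proposition \ref{prop:embed}, with two passive points and no curves, sends the image
of the generator to a nonzero multiple of $Z_2$. Since $Z_2$ generates $\sQ$, the map is
injective. Finally $\sQ_{1,s}$ is a quotient of $W_{0,s-1}$. For $q\mid s$ it is the summand
$\sT_{1,s}$. In the other case $p,q\ge2$, and it is the Kac module of
\cite[Theorem 1.1]{MS}. So $\sQ$ embeds in $(W_{0,s-1}\bx X)'$, and hence in $\sK$ for
$s-1$ curves and one passive point.
\end{proof}

\section{Conclusions}

For multiple SLEs, the module of local martingales and its submodule $\sM$ are now
determined at every $\kappa$. With two or more passive points, the statement of
\cite{K1} that $\sM$ is a highest weight module cannot be strengthened.

Two questions remain. We have not shown that the partition functions in Theorems
\ref{thm:M}(iii) and \ref{thm:passive}(i) can be chosen positive on all of $S$. For
$M\ge1$ we have not described the whole of $\sK$, but only the submodules given by
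Propositions \ref{prop:embed} and \ref{prop:one}.

\appendix
\section{Proof of Lemmas \ref{lem:corner} and \ref{lem:socle}}

Formula \eqref{eq:char} defines $[k,a,b]$ for all integers $a,b$. It vanishes if $a=0$
or $b=0$, and involves labels from only one block. By (T3), fusion with $\sQ_{2,1}$
sends it to $[k,a-1,b]+[k,a+1,b]$, and fusion with $\sQ_{1,2}$ acts likewise on $b$. So
for $\mu=\lambda(k,a,b)$, $0\le r_0<p$ and $0\le s_0<q$, the character of
$W_{r_0,s_0}\bx\sH_\mu$ is a sum of terms
\begin{equation}\label{eq:terms}
[k,a',b'],\qquad a'=a+r_0-2u\in(0,2p),\qquad b'=b+s_0-2v\in(0,2q),
\end{equation}
with $0\le u\le r_0$ and $0\le v\le s_0$. The term with $u=v=0$ occurs once. The labels
in a term are divisible by $p$ if and only if $a'=p$, and by $q$ if and only if $b'=q$.
Note also that $[1,a',q]=e_{-a'q}-e_{a'q}=0$.

\subsection{Proof of Lemma \ref{lem:corner}}

The only possible corner term is $[k,p,q]$. It is zero for $k=1$, and is the
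character of $\sH_{(k-2)pq}$ for $k\ge2$. Suppose that it occurs, with
$k\equiv l\pmod2$. Then $a=p-r_0+2u$ and $b=q-s_0+2v$. Hence $2u\le r_0$, $2v\le s_0$ and
\[
\mu=(k-2)pq+(r_0-2u)q+(s_0-2v)p .
\]
Comparison with the block of $\mu$ gives $uq+vp\equiv\delta r_0q+\delta's_0p\pmod{pq}$, for
some $\delta,\delta'\in\{0,1\}$. So $u\equiv\delta r_0\pmod p$. Since $0\le2u\le r_0<p$, this
forces $u=0$, and in the same way $v=0$. Thus $\mu\equiv lpq+r_0q+s_0p\pmod{2pq}$.
Conversely, this congruence gives $(a,b)=(p-r_0,q-s_0)$ and $k\equiv l\pmod2$, and then
$[k,p,q]$ occurs exactly once. \qed

\subsection{Proof of Lemma \ref{lem:socle}}

Write $r=ip+r_0$ and $s=jq+s_0$, with $0\le r_0<p$ and $0\le s_0<q$. Let $\sH_\mu$, with
$\mu=\lambda(k,a,b)$, be a submodule of $\sT'_{r,s}$. Its label lies in the block
$\pm rq\pm sp$.

\emph{The case $i,j\ge1$.} By Section \ref{sec:TL} and \eqref{eq:dual}, $\sT'_{r,s}$ is a
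summand of $W_{r_0,s_0}\bx\sT'_{ip,jq}$. Adjunction gives a nonzero map
$W_{r_0,s_0}\bx\sH_\mu\to\sT'_{ip,jq}$. The target lies in the corner block of $(i+j)pq$.
By Lemma \ref{lem:corner}, $\mu$ is not minimal and $\mu\equiv rq+sp\pmod{2pq}$.

\emph{The case $i=0$, $j\ge1$.} Now $\sT'_{r,s}$ is a summand of $W_{0,s_0}\bx\sH_{r,jq}$.
By adjunction, $\dim\Hom(\sH_\mu,\sT'_{r,s})$ is at most the multiplicity of $\sH_{r,jq}$ in
$W_{0,s_0}\bx\sH_\mu$. The only term \eqref{eq:terms} of this product with labels
divisible by $q$ is $[k,a,q]$, which is zero or an irreducible character. It must
equal $[j+1,r,q]$. So $k=j+1\ge2$, $a=r$ and $b=q-s_0+2v$, that is, $\mu=sp-rq-2vp$ with
$0\le2v\le s_0$. The block condition gives $v\equiv0$ or $v\equiv s_0\pmod q$, and hence
$v=0$. Thus $\mu=sp-rq$, and the multiplicity is one. The case $i\ge1$, $j=0$ is
symmetric.

\emph{The case $i=j=0$.} The character of $\sT_{r,s}$ is $\chi_{r,s}$, so its factors are
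$\sH_{r,s}$ and $\sH_{2pq-rq-sp}$. We must show that the second is not a quotient. The
module $\sT_{r,s}$ is a summand of $W_{r-1,s-1}\bx\sQ_{1,1}$. If the second factor were a
quotient, Lemma \ref{lem:gen} would give
\[
\pm(2pq-rq-sp)=(r-2u)q+(s-2-2v)p,\qquad0\le u<r,\quad0\le v<s .
\]
The plus sign implies $p\mid r-u$, and the minus sign implies $q\mid v+1$. Both are
impossible, since $r<p$ and $s<q$. \qed

\end{document}
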